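\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Anomalous $HVV$ couplings in weak boson fusion to all orders in factorized QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak boson fusion is one of the best probes of the tensor structure of
the $HVV$ vertex. With jet cuts, the effect of anomalous couplings on
this process is known through NNLO in QCD, in the factorized
approximation and for dimension-six operators. In this paper we
determine the coupling dependence to all orders in the same
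approximation, for arbitrary real form factors and arbitrary cuts. We
prove that the anomalous cross section is an exact linear transform of
the fully differential Standard Model one, taken at the same collider
energy and Higgs mass. The kernel is explicit and purely kinematic. We
then show that, for forward tagging jets, the transform reduces to a
reweighting of Standard Model events and a small rigid rotation of each
hadronic system. The error of this simpler formula is of second order in
the momentum fractions of the vector bosons. It is bounded, for every
choice of cuts, by inclusive structure functions known at N$^3$LO. The
same functions bound the sensitivity of an optimal analysis from above
and below.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The couplings of the Higgs boson to $W$ and $Z$ bosons test the
mechanism of electroweak symmetry breaking directly. So far they agree
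with the Standard Model (SM), and any deviation that the high-luminosity
LHC may find will be small. Weak boson fusion (WBF) is well suited to
this search, because new tensor structures in the $HVV$ vertex change
the transverse momenta and the azimuthal correlation of the tagging
jets~\cite{Plehn,Hankele}. QCD radiation changes the same distributions,
so the two effects have to be understood together.

Most predictions for WBF use the factorized approximation, in which each
proton undergoes an independent deep inelastic scattering~\cite{Han}. In
the SM they have reached N$^3$LO for observables that are inclusive in
the radiation~\cite{N3LO}, and NNLO for jet
observables~\cite{Cacciari,Cruz}. Non-factorizable corrections are known
in a high-energy expansion~\cite{Liu,Long}; see Ref.~\cite{Barone} for a
review. Anomalous couplings were included at NLO in Ref.~\cite{Figy} and
in the NNLO structure-function approach in Ref.~\cite{Bolzoni}.
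Form factors induced by the Higgs self-coupling were studied at NNLO in
Ref.~\cite{Bizon}.

The closest earlier work is the fully differential NNLO calculation of
Asteriadis, Caola, Melnikov and R\"ontsch~\cite{ACMR}, which covers
three dimension-six couplings. For two benchmark scenarios, these
authors observed that the NNLO $K$-factor of the azimuthal distribution
hardly depends on the couplings. Chen, Figy and Kushimo~\cite{Chen}
recently found azimuthal correlations to be stable also under NLO
multi-jet merging. These are numerical findings for particular orders,
couplings and cuts. Exact event reweighting~\cite{Mattelaer} does not
give a general statement either, since it requires the real and virtual
matrix elements of the new model at the order considered.

In this paper we obtain the following results. They hold in the
factorized approximation, for any $HVV$ vertex with real form factors.
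\begin{enumerate}
\item At every order in $\alpha_s$, each fiducial cross section and
  distribution follows exactly from SM events through
  Eqs.~\eqref{eq:kernel} and \eqref{eq:main}. The kernel involves
  neither $\alpha_s$ nor parton distributions, and no QCD matrix element
  with an anomalous vertex is needed.
\item For forward jets this relation takes the local form of
  Eq.~\eqref{eq:local}, with the all-order error bound of
  Eq.~\eqref{eq:bound}. This gives the condition under which $K$-factors
  are independent of the couplings.
\item The information on a coupling contained in the complete final
  state lies between the two limits in Eq.~\eqref{eq:fisher}. Both can
  be evaluated at N$^3$LO.
\end{enumerate}

The decomposition of boson fusion into two hadronic tensors and their
helicity components is standard~\cite{Budnev,Hagiwara}. So is the idea
of separating structure functions by varying the kinematics at fixed
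momentum transfer~\cite{Rosenbluth}. The new step behind the first
result is a proof that SM Higgs production, at one collider energy and
one Higgs mass, already separates all 45 combinations of the exclusive
hadronic tensors to which a real vertex can couple.

In Section~\ref{sec:vertex} we define the vertex and express it in the
Breit frames of the two protons. In Section~\ref{sec:results} we
introduce the hadronic tensors and derive the three results in turn.
Section~\ref{sec:concl} summarizes them and states their limitations.

\section{The $HVV$ vertex}
\label{sec:vertex}

Let protons with light-like momenta $P_{1,2}$ emit vector bosons with
momenta $q_{1,2}$, where $(q_1+q_2)^2=m_H^2$. As in Ref.~\cite{ACMR}, we
treat the quark currents as conserved and omit photon exchange. In units
of the SM coupling, the general vertex is then~\cite{Hankele}
\begin{equation}
\Gamma^{\mu\nu}=a_1 g^{\mu\nu}
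+a_2\,(q_1\!\cdot\! q_2\,g^{\mu\nu}-q_2^\mu q_1^\nu)
+a_3\,\epsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma}\,,
\qquad \epsilon_{0123}=1 .
\label{eq:vertex}
\end{equation}
The $a_i$ are arbitrary real functions of $Q_1^2$ and $Q_2^2$, where
$Q_i^2=-q_i^2$. They may differ for $W$ and $Z$ bosons and need not be
expanded in inverse powers of a heavy scale.\footnote{The vertex used in
Ref.~\cite{ACMR} has
$a_1=1+m_H^2(c^{(1)}_{HVV}+c^{(2)}_{HVV})/\Lambda^2$,
$a_2=-2c^{(1)}_{HVV}/\Lambda^2$ and, up to the sign convention for the
Levi-Civita tensor, $a_3=-6\pi\tilde c_{HVV}/\Lambda^2$.}

We define
\begin{equation}
x_i=-\frac{Q_i^2}{2P_i\cdot q_i}\,,\qquad
\hat q_i=\frac{q_i}{Q_i}\,,\qquad
\omega=\hat q_1\cdot\hat q_2=\frac{m_H^2+Q_1^2+Q_2^2}{2Q_1Q_2}>1\,,\qquad
k=\sqrt{\omega^2-1}\,.
\end{equation}
The vectors $\ell_1=(\hat q_2+\omega\hat q_1)/k$ and
$\ell_2=(\hat q_1+\omega\hat q_2)/k$ are future-directed and satisfy
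\begin{equation}
\ell_i^2=1,\qquad \ell_i\cdot q_i=0,\qquad \ell_1\cdot\ell_2=\omega,\qquad
\ell_1\cdot\hat q_2=\ell_2\cdot\hat q_1=k .
\label{eq:ell}
\end{equation}
The time axis of the Breit frame of proton $i$ is
$e_i^0=(2x_iP_i-q_i)/Q_i$. It is also a future-directed unit vector
orthogonal to $q_i$. We can therefore decompose it, and complete it to
an orthonormal basis of the space orthogonal to $q_i$, by writing
\begin{equation}
e_i^0=c_i\ell_i+s_i\nu_i\,,\qquad
e_i^1=s_i\ell_i+c_i\nu_i\,,\qquad
e_i^2=\bar\nu_i\,,\qquad s_i=\sqrt{c_i^2-1}\,.
\end{equation}
In the Higgs rest frame, with the $z$ axis along $\vec q_1$, the vector
$\nu_i$ is a unit vector in the $xy$ plane and $\bar\nu_i$ is its
rotation by $+\pi/2$. We call $\phi$ the angle from $\nu_1$ to $\nu_2$.
Each tetrad $(e_i^0,e_i^1,e_i^2,\hat q_i)$ then has an orientation that
does not change from event to event.

Because the currents are conserved, the vertex enters only through the
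real $3\times3$ matrix $v_{ab}=\Gamma^{\mu\nu}e^a_{1\mu}e^b_{2\nu}$.
Using Eq.~\eqref{eq:ell}, we find
\begin{equation}
v=\begin{pmatrix}
hc_1c_2+\alpha s_1s_2 & \; hc_1s_2+\alpha s_1c_2 & \;\beta s_1\\
hs_1c_2+\alpha c_1s_2 & \; hs_1s_2+\alpha c_1c_2 & \;\beta c_1\\
-\beta s_2 & -\beta c_2 & \alpha
\end{pmatrix}.
\label{eq:v}
\end{equation}
Here $h$, $\alpha$ and $\beta$ are the contractions of $\Gamma$ with
$(\ell_1,\ell_2)$, $(\nu_1,\nu_2)$ and $(\nu_1,\bar\nu_2)$,
\begin{equation}
\begin{split}
h&=a_1\omega+a_2Q_1Q_2\,,\\
\alpha&=-(a_1+a_2\omega Q_1Q_2)\cos\phi-a_3kQ_1Q_2\sin\phi\,,\\
\beta&=(a_1+a_2\omega Q_1Q_2)\sin\phi-a_3kQ_1Q_2\cos\phi\,.
\end{split}
\label{eq:hab}
\end{equation}
We denote the SM matrix by $u$. It has
$(h,\alpha,\beta)=(\omega,-\cos\phi,\sin\phi)$.

\section{Results to all orders in QCD}
\label{sec:results}

\subsection*{Setup}

We divide the kinematic variables into $\xi=(x_1,Q_1^2,x_2,Q_2^2)$ and
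$y=(c_1,c_2,\phi)$. Together they fix $P_{1,2}$ and $q_{1,2}$ up to a
proper Lorentz transformation. Since $x_iP_i=Q_i(e_i^0+\hat q_i)/2$, a
fixed collider energy imposes one constraint on $y$,
\begin{equation}
\rho\equiv\frac{2\hat s}{Q_1Q_2}=z+k(c_1+c_2)+\omega\,,\qquad
z\equiv u_{00}=\omega c_1c_2-s_1s_2\cos\phi\,,
\label{eq:constraint}
\end{equation}
where $\hat s=2x_1x_2P_1\cdot P_2$. The quantities $\rho$, $\omega$ and
$k$ depend on $\xi$ only.

Since $z\ge\omega$, the physical region is $\rho\ge2(\omega+k)$, and we
may discard its boundary. In the interior, Eq.~\eqref{eq:constraint} has
a solution with $c_1=c_2>1$ and $\cos\phi=0$, and near this point it can
be solved for $\cos\phi$. Thus, \emph{at fixed $\xi$, the pair
$(c_1,c_2)$ covers an open set, on which both signs of $\phi$ occur and
$z=\rho-\omega-k(c_1+c_2)$.} The allowed values of $c_{1,2}$ are bounded.

We write the phase space of the bosons, which is proportional to
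$\dd^4q_1\,\dd^4q_2\,\delta((q_1+q_2)^2-m_H^2)$, as
$\dd\xi\,\dd\mu(y)$. The flux, the SM couplings and the propagators are
absorbed into $\dd\xi$. The measure $\dd\mu$ is proportional to
$\dd c_1\dd c_2/(s_1s_2|\sin\phi|)$, summed over the sign of $\phi$. We
only need that it has a positive density and is finite for almost all
$\xi$.

Let $f_i$ be the final state produced by proton $i$. We specify it by
its particle content and by the components of its momenta \emph{in the
tetrad} $(e_i^a,\hat q_i)$. Let $\dd f_i$ be its invariant phase space,
including the sum over particle content. With the matrix element of the
current written as $J_i=\sum_aJ_i^ae_i^a$, the exclusive hadronic tensor
is $W_i^{aa'}(f_i)=\overline{\sum}_{\rm spins}J_i^aJ_i^{a'*}$. For an
infrared-safe measurement function $\Theta$, the factorized cross
section is
\begin{equation}
\begin{split}
\sigma_\Gamma[\Theta]&=\int\dd\xi\,\dd\mu(y)\,\dd f\;
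\Sigma(v;f)\,\Theta(\xi,y,f)\,,\\
\Sigma(v;f)&=\sum_{a,a',b,b'}v_{ab}\,v_{a'b'}\,
W_1^{aa'}(f_1)\,W_2^{bb'}(f_2)\,,
\end{split}
\label{eq:xs}
\end{equation}
with $f=(f_1,f_2)$. The function $\Theta$ acts on the whole event and
may cluster particles from both protons into one jet. It includes the
average over the overall azimuth and, if desired, over Higgs decays in
the narrow-width approximation. We treat the channels $ZZ$, $W^+W^-$ and
$W^-W^+$ one at a time. If they have the same $a_i$, we may instead let
$\Sigma$ stand for their weighted sum.

Lorentz covariance has two consequences. First, $W_i(f_i)$ depends on
the rest of the event only through $x_i$ and $Q_i^2$. Hence the
quadratic form $\Sigma(\,\cdot\,;f)$ is \emph{independent of $y$}.
Second, let $\Rot_\psi$, with $\psi=(\psi_1,\psi_2)$, rotate each $f_i$
by the angle $\psi_i$ in the $(e_i^1,e_i^2)$ plane. This leaves $P_i$,
$q_i$ and $\dd f_i$ unchanged. For unpolarized protons it maps $W_i$ to
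$O_iW_iO_i^\T$, where
\begin{equation}
O_i=e^{\psi_iL},\qquad
L=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix}.
\end{equation}
With the notation $\Sigma_\Theta(v)=\int\dd f\,\Sigma(v;f)\Theta(f)$, a
change of integration variables gives
\begin{equation}
\int\dd f\;\Sigma(v;f)\,\Theta(\Rot_\psi f)=\Sigma_\Theta(O_1vO_2^\T)\,.
\label{eq:rot}
\end{equation}
Both properties hold for the exact tensors and for each order of their
perturbative expansion.\footnote{At a truncated order, the first
property holds if the renormalization and factorization scales depend
only on $\xi$, as $m_H$ and $Q_i$ do. For a scale that depends on $y$,
like that of Ref.~\cite{ACMR}, the SM input in Eq.~\eqref{eq:main} must
be evaluated with the scale of the target point $y$.}

\subsection*{Fiducial cross sections}

A quadratic form in the nine entries of $v$ has 45 coefficients. We now
show that the SM cross section determines all of them.

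We use helicity components, defined by $v_{\pm b}=v_{1b}\pm iv_{2b}$ and
likewise for the second index. Under $v\to O_1vO_2^\T$, the monomial
$v_{\lambda_1\lambda_2}v_{\lambda_1'\lambda_2'}$ is multiplied by
$e^{im\cdot\psi}$, where $m=(\lambda_1+\lambda_1',\lambda_2+\lambda_2')$.
We collect the distinct monomials with a given $m$ in a column vector
$M_m(v)$, see Table~\ref{tab:mon}. Any quadratic form can then be
written as
\begin{equation}
\Sigma_\Theta(v)=\sum_{m_1,m_2=-2}^{2}C_m[\Theta]^\T M_m(v)\,,
\label{eq:C}
\end{equation}
and all QCD dynamics resides in the coefficients $C_m$.

\begin{table}[h]
\centering
\begin{tabular}{c@{\qquad}l@{\qquad}c}
\hline\hline
$m$ & entries of $M_m(v)$ & sectors of this type\\
\hline
$(2,\pm2)$ & $v_{+\pm}^2$ & 4\\
$(2,\pm1)$ & $v_{+\pm}v_{+0}$ & 8\\
$(2,0)$ & $v_{++}v_{+-},\ \ v_{+0}^2$ & 4\\
$(1,\pm1)$ & $v_{+\pm}v_{00},\ \ v_{+0}v_{0\pm}$ & 4\\
$(1,0)$ & $v_{++}v_{0-},\ \ v_{+-}v_{0+},\ \ v_{+0}v_{00}$ & 4\\
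$(0,0)$ & $|v_{++}|^2,\ \ |v_{+-}|^2,\ \ |v_{+0}|^2,\ \ |v_{0+}|^2,\ \ v_{00}^2$ & 1\\
\hline\hline
\end{tabular}
\caption{The 45 quadratic monomials. The sectors not shown follow by
complex conjugation and by exchanging the two indices.}
\label{tab:mon}
\end{table}

We claim that \emph{at fixed $\xi$, and for each $m$, the entries of
$M_m(u(y))$ are linearly independent functions of $y$.} It suffices to
treat the sectors in the table, because $M_{-m}=M_m^*$ and because
transposing $u$ amounts to $c_1\leftrightarrow c_2$, $\phi\to-\phi$.
Direct substitution of Eq.~\eqref{eq:v} gives
\begin{align}
u_{+0}&=(c_1z-\omega c_2)/s_1-is_2\sin\phi\,,\label{eq:i1}\\
u_{++}u_{+-}&=u_{+0}^2-k^2s_1^2\,,\label{eq:i2}\\
u_{+-}u_{0+}+u_{++}u_{0-}&=2\,(z\,u_{+0}-k^2s_1c_1)\,,\label{eq:i3}\\
u_{+-}u_{0+}-u_{++}u_{0-}&=2\,(\omega\,u_{+0}-k^2s_1c_2)\,,\label{eq:i4}
\end{align}
as well as
\begin{equation}
|u_{+0}|^2=z^2-1-k^2c_2^2\,,\quad
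|u_{0+}|^2=z^2-1-k^2c_1^2\,,\quad
|u_{+\mp}|^2=(z\pm\omega)^2-k^2(c_1\pm c_2)^2 .
\label{eq:mod}
\end{equation}
After inserting $z=\rho-\omega-k(c_1+c_2)$, the four expressions in
Eq.~\eqref{eq:mod} are non-zero polynomials in $c_1$ and $c_2$. A
polynomial relation that holds on an open set holds identically.
Moreover, since both signs of $\phi$ occur, the parts of a linear
relation that are even and odd in $\phi$ vanish separately. We go
through the sectors in turn.

\emph{Sectors $(2,\pm2)$ and $(2,\pm1)$.} Each contains one function,
which is not identically zero by Eq.~\eqref{eq:mod}.

\emph{Sector $(2,0)$.} By Eq.~\eqref{eq:i2}, the entries span the same
space as $u_{+0}^2$ and $s_1^2$. By Eq.~\eqref{eq:i1}, the odd part of
$u_{+0}^2$ is $-2i(s_2/s_1)(c_1z-\omega c_2)\sin\phi$, which is not
identically zero. Since $s_1^2$ is even, the two functions are
independent.

\emph{Sectors $(1,\pm1)$.} Neither entry is identically zero. If they
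were proportional, so would be their squared moduli,
\[
z^2|u_{+\pm}|^2\qquad\text{and}\qquad
(z^2-1-k^2c_1^2)(z^2-1-k^2c_2^2)\,,
\]
as polynomials on the whole $(c_1,c_2)$ plane. On the line $z=0$ the
first vanishes and the second is positive, so this is impossible.

\emph{Sector $(1,0)$.} By Eqs.~\eqref{eq:i3} and \eqref{eq:i4}, the
entries span the same space as $zu_{+0}$, $\omega u_{+0}-k^2s_1c_2$ and
$s_1c_1$. Suppose that a combination of these with coefficients
$b_1,b_2,b_3$ vanishes. Its odd part is $-i(b_1z+b_2\omega)s_2\sin\phi$.
As $z$ is not constant, $b_1=b_2=0$, and then $b_3=0$.

\emph{Sector $(0,0)$.} Eq.~\eqref{eq:mod} implies
\begin{equation}
z^2-|u_{+0}|^2-|u_{0+}|^2+\tfrac12|u_{++}|^2+\tfrac12|u_{+-}|^2=\omega^2+2\,,
\end{equation}
so the span of the five entries contains the constants. From
$z^2-|u_{0+}|^2$ and $z^2-|u_{+0}|^2$ we then obtain $c_1^2$ and
$c_2^2$. From $|u_{+-}|^2=\rho\,[\rho-2k(c_1+c_2)]$ we obtain $c_1+c_2$.
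Finally, $z^2$ yields $c_1c_2$. The span has dimension five, and the
claim is proved.

It follows that the Gram matrices
\begin{equation}
G_m=\int\dd\mu(y)\;M_m(u(y))\,M_m(u(y))^\dagger
\end{equation}
are positive definite. They are at most $5\times5$ and contain only
kinematic quantities. We define the kernel
\begin{equation}
\mathcal K_\Gamma(y,y',\psi)=\sum_m e^{-im\cdot\psi}\,
M_m(u(y'))^\dagger\,G_m^{-1}\,M_m(v(y))\,,
\label{eq:kernel}
\end{equation}
which is real because the terms $m$ and $-m$ are complex conjugates.
Our main result is
\begin{equation}
\boxed{\;
\sigma_\Gamma[\Theta]=\int\dd\sigma_{\rm SM}(\xi,y',f)
\int\dd\mu(y)\int_0^{2\pi}\!\frac{\dd^2\psi}{(2\pi)^2}\;
\mathcal K_\Gamma(y,y',\psi)\;\Theta(\xi,y,\Rot_\psi f)\;}
\label{eq:main}
\end{equation}
where $\dd\sigma_{\rm SM}=\dd\xi\,\dd\mu(y')\,\dd f\,\Sigma(u(y');f)$ is
the fully differential SM cross section without cuts.

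To prove it, we fix $\xi$ and $y$ and set $\Theta(f)=\Theta(\xi,y,f)$.
The form $\Sigma$ is the same at $y$ and $y'$. By Eqs.~\eqref{eq:rot}
and \eqref{eq:C}, the integral over $f$ on the right-hand side is
therefore $\sum_me^{im\cdot\psi}C_m[\Theta]^\T M_m(u(y'))$. The integral
over $\psi$ pairs each term with the same $m$ in the kernel, and the
integral over $y'$ produces $G_m$. We are left with
\begin{equation}
\sum_mC_m[\Theta]^\T G_mG_m^{-1}M_m(v(y))=\Sigma_\Theta(v(y))\,.
\end{equation}
Integration over $y$ and $\xi$ gives Eq.~\eqref{eq:xs}, which completes
the proof.

In words, one takes a SM event, applies to each hadronic system a
Lorentz transformation that preserves the momentum of its parent proton,
and assigns a kinematic weight. This uses the assignment of particles to
protons, which is part of the factorized approximation. The
transformations preserve soft and collinear limits, so the right-hand
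side of Eq.~\eqref{eq:main} is an infrared-safe SM observable. The
relation is linear and its kernel is independent of $\alpha_s$, so it
holds order by order. The kernel is quadratic in the couplings, and for
the vertex of Ref.~\cite{ACMR} it splits into six kernels that give the
six cross sections $X_{1,\dots,6}$ defined there.

The proof used only that $v$ is real. It therefore extends to any colour
singlet of mass $M>m_H$ whose $V^*V^*$ fusion amplitude is real up to an
overall phase. Such a process has
$\rho\ge2(\omega_M+k_M)>2(\omega+k)$, where $\omega_M$ and $k_M$ are
defined with $M$ in place of $m_H$. All its values of $\xi$ thus occur
in single Higgs production, and one only has to replace $v(y)$ and the
target measure $\dd\mu(y)$ by its amplitude and phase space. An example
is Higgs pair production~\cite{HH} with arbitrary real couplings, if
widths are neglected in the $V^*V^*\to HH$ amplitude.

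\subsection*{Kinematic distributions}

Eq.~\eqref{eq:main} mixes events with different boson momenta. To see
how the couplings distort distributions, we now derive a relation at
fixed $q_1$ and $q_2$.

Let $\Sigma_\Theta(v,v')$ be the symmetric bilinear form associated with
$\Sigma_\Theta(v)$. For $\Theta=1$ we write it as $\langle v,v'\rangle$
and set $\|v\|^2=\langle v,v\rangle$. It is given by Eq.~\eqref{eq:xs}
with the inclusive tensors
\begin{equation}
\int\dd f_i\,W_i=\begin{pmatrix}
F_L^{(i)}/(2x_i)&0&0\\
0&F_1^{(i)}&\pm iF_3^{(i)}/2\\
0&\mp iF_3^{(i)}/2&F_1^{(i)}\end{pmatrix},
\qquad F_2^{(i)}=2x_iF_1^{(i)}+F_L^{(i)}\,.
\label{eq:incl}
\end{equation}
The signs are opposite for the two protons, and a constant has been
absorbed into $\dd\xi$. This is the structure-function formula of
Refs.~\cite{Han,Bolzoni} in our basis, and its ingredients are known at
N$^3$LO~\cite{DIS,N3LO}. As a check, two left-handed quarks at leading
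order have $F_L=0$ and $F_3=2F_1$. Then
$\|u\|^2\propto|u_{+-}|^2=16(p_1\cdot p_2)(p_1'\cdot p_2')/(Q_1Q_2)^2$,
with $p_i=x_iP_i$ and $p_i'=p_i-q_i$. This is the familiar Born result.

We set $A=\omega-\cos\phi>0$. Since
$(1-\omega\cos\phi)^2+k^2\sin^2\phi=A^2$, we can define an angle $\chi$,
together with two expansion parameters $\eta_i$, by
\begin{equation}
\cos\chi=\frac{1-\omega\cos\phi}{A}\,,\qquad
\sin\chi=\frac{k\sin\phi}{A}\,,\qquad
\eta_i=\frac{k}{Ac_i}\,.
\end{equation}
At high energy $\rho\simeq Ac_1c_2$. The momentum fraction of the first
boson is then $q_1\cdot p_2/p_1\cdot p_2=2(kc_2+\omega)/\rho\simeq2\eta_1$,
and that of the second is close to $2\eta_2$. In this limit
$\eta_1\eta_2\simeq(m_H^2+p_{\perp,H}^2)/(4\hat s)$ and
$\vec q_{1\perp}\cdot\vec q_{2\perp}\simeq-Q_1Q_2\cos\chi$. The anomalous
couplings will enter through
\begin{equation}
\kappa_c=Q_1Q_2(a_2\cos\chi-a_3\sin\chi)\,,\quad
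\kappa_s=Q_1Q_2(a_2\sin\chi+a_3\cos\chi)\,,\quad
\kappa=\sqrt{\kappa_c^2+\kappa_s^2}\,.
\end{equation}

We split $v$ into a multiple of $u$, an infinitesimal rotation of $u$
and a remainder,
\begin{equation}
v=ru+d\,,\qquad d=g+w\,,\qquad
r=\frac{\langle u,v\rangle}{\|u\|^2}\,,\qquad
g=\kappa_s\,(\eta_2\,uL^\T-\eta_1Lu)\,.
\label{eq:split}
\end{equation}
By construction $\langle u,d\rangle=0$. By Eq.~\eqref{eq:rot} the norm
is invariant under rotations, so $\langle u,g\rangle=0$ and hence
$\langle u,w\rangle=0$. We also define the inclusive weight and the SM
acceptance at the given boson momenta,
\begin{equation}
R=\frac{\|v\|^2}{\|u\|^2}=r^2+\frac{\|d\|^2}{\|u\|^2}\,,\qquad
\Acc=\frac{\Sigma_\Theta(u)}{\|u\|^2}\,.
\end{equation}
We insert Eq.~\eqref{eq:split} into $\Sigma_\Theta(v)$ and use
Eq.~\eqref{eq:rot} to write $2\Sigma_\Theta(u,g)$ as a derivative. This
gives the identity
\begin{equation}
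\Sigma_\Theta(v)=
\Big[R+r\kappa_s\big(\eta_2\partial_{\psi_2}-\eta_1\partial_{\psi_1}\big)\Big]
\int\dd f\;\Sigma(u;f)\,\Theta(\Rot_\psi f)\,\Big|_{\psi=0}+\Delta\,,
\label{eq:local}
\end{equation}
with
\begin{equation}
\Delta=2r\,\Sigma_\Theta(u,w)+\Sigma_\Theta(d)-\Acc\,\|d\|^2\,.
\label{eq:Delta}
\end{equation}
The integral in Eq.~\eqref{eq:local} is a trigonometric polynomial in
$\psi$, so the derivatives exist even for sharp cuts. If $\Theta$ does
not depend on $f$, both the derivative term and $\Delta$ vanish. In
particular, they vanish at leading order for flavour-blind observables.

To bound $\Delta$, we take $0\le\Theta\le1$, as for any fiducial region
or histogram bin. We also use $\Sigma(v;f)\ge0$, which holds for the
exact tensors because $\Sigma$ is a sum of squared
amplitudes.\footnote{A truncated perturbative series need not be
positive. Eqs.~\eqref{eq:main} and \eqref{eq:local} hold at each order,
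whereas the inequalities refer to the all-order factorized cross
section.} Since $\langle u,w\rangle=0$, we may replace $\Theta$ by
$\Theta-\Acc$ in the first term of Eq.~\eqref{eq:Delta}. The
Cauchy--Schwarz inequality and $\Theta^2\le\Theta$ then give
\begin{equation}
\Sigma_{\Theta-\Acc}(u,w)^2\le\|w\|^2\,\Sigma_{(\Theta-\Acc)^2}(u)
\le\Acc(1-\Acc)\,\|u\|^2\|w\|^2 .
\end{equation}
The quantities $\Sigma_\Theta(d)$ and $\Acc\|d\|^2$ both lie between $0$
and $\|d\|^2$. Therefore
\begin{equation}
\boxed{\;
|\Delta|\le2\sqrt{\Acc(1-\Acc)}\;|r|\,\|u\|\,\|w\|+\|d\|^2
\le|r|\,\|u\|\,\|w\|+\|d\|^2\;}
\label{eq:bound}
\end{equation}
No kinematic approximation has been made. The last expression is
independent of the cuts and the jet algorithm, and it is fixed by
Eq.~\eqref{eq:incl}. Its integral over the boson momenta that can
contribute to a bin bounds the error in that bin.

It remains to show that the bound is small. From Eq.~\eqref{eq:hab}, the
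matrix $v-(a_1+\kappa_c)u$ has the form of Eq.~\eqref{eq:v} with
\begin{equation}
-h=\alpha=\frac{k^2}{A}\,(\kappa_c-\gamma\kappa_s)\,,\qquad
\beta=k\kappa_s\,,\qquad\text{where}\quad\gamma=\frac{\sin\phi}{k}\,.
\end{equation}
We introduce the column vectors $\bt=(1,0,0)^\T$, $\bn=(1,1,0)^\T$ and
$\bp=(0,0,1)^\T$, which obey $L\bn=\bp$ and $L\bp=\bt-\bn$, and the
matrices
\begin{equation}
N=\eta_2\,\bn\bp^\T-\eta_1\,\bp\bn^\T,\qquad
D=\eta_1\eta_2\,\bp\bp^\T,\qquad
E=\eta_1^2\,\bt\bn^\T+\eta_2^2\,\bn\bt^\T .
\end{equation}
We expand Eq.~\eqref{eq:v} in $\eta=\max(\eta_1,\eta_2)$ at fixed
$\omega$. In units of $Ac_1c_2$,
\begin{equation}
\begin{split}
u&=\bn\bn^\T+\gamma N+\ord(\eta^2)\,,\\
v-(a_1+\kappa_c)u&=\kappa_sN+(\kappa_c-\gamma\kappa_s)(D-E)+\dots\,,\\
g&=\kappa_sN-\gamma\kappa_s(2D-E)+\dots\,.
\end{split}
\end{equation}
The dots stand for a multiple of $u$ with a coefficient of order
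$\kappa\eta^2$, plus terms of order $\kappa\eta^3$. In the difference of
the last two lines the first-order terms cancel, leaving
$(\kappa_c+\gamma\kappa_s)D-\kappa_cE+\dots$\,.

The norms $\|d\|$ and $\|w\|$ are the distances of $v$ and $v-g$ from
the line spanned by $u$. Subtracting any multiple of $u$ therefore gives
an upper bound. By Eq.~\eqref{eq:incl},
$\|\bn\bn^\T\|^2=F_2^{(1)}F_2^{(2)}/(4x_1x_2)$. Replacing $\bn$ by $\bp$
on side $i$ multiplies this by $2x_iF_1^{(i)}/F_2^{(i)}\le1$, and
replacing it by $\bt$ multiplies it by $F_L^{(i)}/F_2^{(i)}$. Positivity
bounds every entry of Eq.~\eqref{eq:incl} by $F_2^{(i)}/(2x_i)$, which
controls the higher-order terms. Using the triangle inequality and
$|\kappa_c+\gamma\kappa_s|\le\kappa\sqrt{1+\gamma^2}\le\kappa\,\omega/k$,
we obtain
\begin{equation}
\begin{split}
\frac{\|d\|}{\|u\|}&\le\kappa\,(\eta_1+\eta_2)+\ord(\kappa\eta^2)\,,\\
\frac{\|w\|}{\|u\|}&\le\kappa\bigg[\frac{\omega}{k}\,\eta_1\eta_2
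+\sum_{i=1,2}\eta_i^2\sqrt{F_L^{(i)}/F_2^{(i)}}\,\bigg]+\ord(\kappa\eta^3)\,.
\end{split}
\label{eq:size}
\end{equation}
Hence $\Delta/\|u\|^2=\ord(\eta^2)$, uniformly in the observable.
Because $g$ is orthogonal to $u$, the same expansion gives
$r=a_1+\kappa_c+\ord(\kappa\eta^2)$, and so
\begin{equation}
R=\big[a_1+Q_1Q_2\,(a_2\cos\chi-a_3\sin\chi)\big]^2+\ord(\eta^2)\,.
\label{eq:R}
\end{equation}
To this accuracy the weight receives no QCD corrections.

As an illustration, take $m_H=125$~GeV, $Q_1=Q_2=80$~GeV, $c_1=c_2=14$
and $\phi=\pi/2$. Then $\omega=2.22$, $k=1.98$, $\sqrt{\hat s}=1.26$~TeV
and $\eta_{1,2}=0.064$. Scenario B of Ref.~\cite{ACMR} has
$(c^{(1)}_{HVV},c^{(2)}_{HVV},\tilde c_{HVV})=(-1.8,-0.1,-1.5)$ and
$\Lambda=1$~TeV, so that $a_1=0.97$ and $\kappa=0.18$. Even with the
crude inequality $F_L\le F_2$, the leading terms of Eq.~\eqref{eq:size}
put the bound on $|\Delta|/\|u\|^2$ at $0.3\%$. The couplings themselves
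change the rate at this point by about $30\%$.

We can now interpret the observation of Ref.~\cite{ACMR}. In any bin,
$\sigma_\Gamma/\sigma_{\rm SM}$ is the average of $R$ over the SM events
in that bin, up to the derivative term and $\Delta$. These start at
orders $\alpha_s\kappa\eta$ and $\alpha_s\kappa\eta^2$, respectively. To
this accuracy, a $K$-factor is independent of the couplings if and only
if the SM correction leaves the average of Eq.~\eqref{eq:R} unchanged.

This condition need not hold. In Table~I of Ref.~\cite{ACMR}, the ratio
of NNLO to NLO is $859/890=0.965$ for the SM, but $19.25/19.64=0.980$
for the square of the $CP$-odd coupling. The latter term makes up only
$5\%$ of the cross section in scenario B, which hides the difference
there. Eq.~\eqref{eq:local} replaces the global $K$-factor by a rule
that does not require small couplings.

The bound is absolute and is normalized to the inclusive rate. It gives
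little relative accuracy in bins of very small acceptance, near the
zeros of Eq.~\eqref{eq:R}, or where $\eta$ is of order one. In those
cases Eq.~\eqref{eq:main} should be used.

\subsection*{Sensitivity to the anomalous couplings}

Ref.~\cite{ACMR} compared the discriminating power of a few observables
at different orders. We can bound that of all observables at once. We
use the Fisher information, which was applied to WBF in
Ref.~\cite{Brehmer}. Consider a vertex $u+\delta\,v$ that is common to
all channels, and let $r$ and $d$ be defined from $v$ by
Eq.~\eqref{eq:split}. For Poisson-distributed signal events, the
information on $\delta$ at $\delta=0$ per unit luminosity is
\begin{equation}
I=4\int\dd\xi\,\dd\mu\,\dd f\;\frac{\Sigma(u,v;f)^2}{\Sigma(u;f)}\,.
\end{equation}
The integral may be restricted to any region of boson momenta. If only
$q_1$ and $q_2$ are recorded, the event density is $\|u+\delta v\|^2$
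and the information is $I_q=4\int\dd\xi\,\dd\mu\;r^2\|u\|^2$.

The Cauchy--Schwarz inequality for the integral over $f$ gives
$I\ge I_q$. At fixed $f$ it gives
$\Sigma(u,v;f)^2\le\Sigma(u;f)\Sigma(v;f)$, the step that also underlies
the quantum information bound~\cite{BC}. Since
$\|v\|^2=r^2\|u\|^2+\|d\|^2$, we find
\begin{equation}
I_q\le I\le I_q+4\int\dd\xi\,\dd\mu\;\|d\|^2\,.
\label{eq:fisher}
\end{equation}
Both limits follow from Eq.~\eqref{eq:incl} and can be evaluated at
N$^3$LO with known structure functions. Cuts and backgrounds can only
lower the information, so the upper limit applies to every analysis of
these events. Reaching the lower one requires a reconstruction of the
boson momenta.

For a pure $a_2$ or $a_3$ coupling, the integrand of $I_q$ is
approximately $4\kappa_c^2\|u\|^2$. By Eq.~\eqref{eq:size}, that of the
gap is at most $4\kappa^2(\eta_1+\eta_2)^2\|u\|^2$ at leading order in
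$\eta$, and $(\eta_1+\eta_2)^2=1.6\%$ in the example above. Once the
boson momenta are known, further jets and jet substructure therefore add
very little information in the forward region, at any order in QCD. The
analogous question for gluon fusion was recently studied numerically in
Ref.~\cite{Kafle}.

\section{Conclusions}
\label{sec:concl}

We have shown that, in the factorized approximation, the fully
differential SM cross section for Higgs production in WBF determines the
cross section for every $HVV$ vertex with real form factors. The
relation is exact in the kinematics and the couplings, and it holds for
all cuts and at all orders in QCD. It allows for different $HWW$ and
$HZZ$ couplings, for form factors beyond dimension six and for Higgs
decays, three of the extensions proposed in Ref.~\cite{ACMR}. It also
covers Higgs pair production.

For forward jets, the couplings act on SM events through an inclusive
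weight and two small rotations. The error of this description is of
second order in the momentum fractions of the bosons and is bounded by
inclusive structure functions. The same argument shows that the boson
momenta carry nearly all the information on the couplings.

These results are analytic. We have not implemented the kernel or
studied its Monte Carlo efficiency, and we report no new fiducial cross
sections. The weight $R$, the error bound and the limits on the
information can be evaluated at N$^3$LO today. Jet cross sections at
that order need the fully differential SM calculation, which to our
knowledge has not been published. By Eq.~\eqref{eq:main}, no other QCD
calculation will be required. Our results do not cover non-factorizable
corrections, absorptive form factors, photon exchange or operators that
introduce new quark or gluon currents.

\end{document}
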